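\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtcolorbox{guide}[1]{breakable,colback=blue!4,colframe=blue!35!gray,
  boxrule=0.6pt,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\sdc}{sdc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcb}{\overline{\dc}}
\newcommand{\sdcb}{\overline{\sdc}}
\newcommand{\tp}{\mathsf T}

\title{A quadratic determinantal lower bound for approximating
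$x_1^n+\cdots+x_n^n$ with constant relative error,
including the symmetric model\\[6pt]
\large Proof by averaging the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheshadri proved that $F_n=x_1^n+\cdots+x_n^n$ is not a limit of affine-linear
determinants of size below $(n-1)^2/(4e)$, nor of symmetric ones of size below
$(n-1)^2/(2e)$. We show that such determinants are far from $F_n$, uniformly in
$n$. If the coefficient vector of a determinant is within relative Euclidean
distance $\eps$ of that of $F_n$, then its size is at least
\[
  \bigl(1-O(\eps^{1/5}+n^{-1/4})\bigr)\,\frac{n^2}{4e},
\]
and at least twice this in the symmetric model. Thus the quadratic bound holds at
constant relative error, and the known leading constants are recovered as that
error decreases.

We also treat approximations that have only some correlation $\gamma>0$ with
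$F_n$. A determinant of degree at most $n$ then needs size $\Omega(\gamma^2n^2)$,
which is the optimal order. A determinant of arbitrary degree without constant
term needs size $\Omega(\gamma^6n^2)$, as does every algebraic branching program.

An error of constant relative size can destroy the polar degree on which the
border bound rests. We replace that number by an integral. A random zero of the
approximating polynomial has a large Hessian minor, and the area formula turns
this into many tangencies on a coordinate slice. B\'ezout's theorem limits their
number. We do not improve the constants $1/(4e)$ and $1/(2e)$ themselves.
\end{abstract}

\begin{guide}{Layout}
The Introduction states the results and summarizes the argument in one inequality.
Sections~\ref{sec:tools} and~\ref{sec:bezout} collect the tools, and
Section~\ref{sec:small} treats very small errors as a first example. The new
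analytic estimates occupy Sections~\ref{sec:zeros}--\ref{sec:compare}, and
Section~\ref{sec:correlation} handles correlation. Boxes give orientation; no
proof depends on them.
\end{guide}

\section{Introduction}

\subsection{The question and the results}

Let $D_m$ be the set of complex polynomials $\det(M_0+\sum_i x_iM_i)$ with
constant $m\times m$ matrices $M_i$. Let $D_m^{\mathrm{sym}}$ be the subset
obtained from symmetric matrices. The border complexities $\dcb(f)$ and
$\sdcb(f)$ are the least $m$ for which $f$ lies in the closure of the respective
set. Write
\[
  F_{n,d}=x_1^d+\cdots+x_n^d,\qquad F_n=F_{n,n}.
\]
The main theorems of \cite{She} state that, for $n\ge3$,
\begin{equation}\label{eq:old}
  \dcb(F_n)\ge\frac{(n-1)^2}{4e},\qquad \sdcb(F_n)\ge\frac{(n-1)^2}{2e}.
\end{equation}
They say that the distance from $F_n$ to the smaller determinants is positive.
We ask how large that distance is.

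For $G=\sum_\alpha G_\alpha x^\alpha$ put $\|G\|^2=\sum_\alpha|G_\alpha|^2$, so
that $\|F_{n,d}\|=\sqrt n$. For $f\ne0$ and $0<\eps\le1$ define the
\emph{approximate determinantal complexity}
\[
  \dc_\eps(f)=\min\bigl\{m:\ \|G-f\|<\eps\|f\|\text{ for some }G\in D_m\bigr\}.
\]
Define $\sdc_\eps(f)$ in the same way from $D_m^{\mathrm{sym}}$. Replacing these
sets by their closures changes nothing. As $\eps$ decreases to zero,
$\dc_\eps(f)$ increases to $\dcb(f)$, and $\sdc_\eps(f)$ increases to $\sdcb(f)$.
The approximant $G$ may be inhomogeneous and may have any degree up to $m$, and
its matrices may have arbitrarily large entries.

\begin{theorem}[Main theorem: both models]\label{thm:main}
There is an absolute constant $C_0$ such that for all $n\ge1$, $d\ge2$ and
$0<\eps\le1$,
\begin{align*}
  \dc_\eps(F_{n,d})&\ge\bigl(1-C_0\eps^{1/5}-C_0n^{-1/4}\bigr)\frac{n(d-1)}{4e},\\
  \sdc_\eps(F_{n,d})&\ge\bigl(1-C_0\eps^{1/5}-C_0n^{-1/4}\bigr)\frac{n(d-1)}{2e}.
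\end{align*}
\end{theorem}

So for fixed $t\in(0,1)$ and large $n$, every determinant of size at most
$(1-t)n^2/(4e)$ is at distance $\Omega(t^5)\,\|F_n\|$ from $F_n$. The order in
$n$ is the largest possible, because $0$ is a determinant. For very small errors
the loss $C_0n^{-1/4}$ can be avoided: Proposition~\ref{prop:small} contains
\eqref{eq:old} for every $n\ge3$.

The second theorem concerns errors close to $\|F_{n,d}\|$. For $G\ne0$ let $p_i$
be the coefficient of $x_i^d$ in $G$. The \emph{correlation} of $G$ with
$F_{n,d}$ is
\[
  \gamma(G)=\frac{|p_1+\cdots+p_n|}{\sqrt n\,\|G\|}\in[0,1].
\]
The best scalar multiple of $G$ approximates $F_{n,d}$ with relative error
$\sqrt{1-\gamma(G)^2}$.

\begin{theorem}[Correlation bounds]\label{thm:corr}
There is an absolute constant $c_0>0$ with the following property. Let $d\ge2$,
let $G\in\overline{D_m}$ be a nonzero polynomial in $n$ variables, and put
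$\gamma=\gamma(G)$.
\begin{enumerate}[label=(\roman*)]
\item If $\deg G\le d$, then
\[
  m\ \ge\ c_0\,d\,\frac{(|p_1|+\cdots+|p_n|)^2}{\|G\|^2}\ \ge\ c_0\gamma^2nd.
\]
\item If $|G(0)|\le c_0\gamma^2\|G\|$, in particular if $G(0)=0$, then
$m\ge c_0\gamma^6nd$.
\end{enumerate}
\end{theorem}

Part (i) bounds the border complexity of any polynomial of degree $d$ directly in
terms of its coefficients. It needs no information about the singular locus.

\begin{corollary}[The optimal order]\label{cor:sharp}
Let $2\le d\le m\le nd$. The supremum of $\gamma(G)^2$ over nonzero
$G\in\overline{D_m}$ of degree at most $d$ is $\Theta\bigl(m/(nd)\bigr)$, with
absolute implied constants. The same holds for $\overline{D_m^{\mathrm{sym}}}$.
\end{corollary}

\begin{corollary}[Branching programs]\label{cor:abp}
Suppose that an algebraic branching program with affine-linear edge labels
computes a polynomial of correlation $\gamma$ with $F_{n,d}$, where $d\ge2$. Then
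it has at least $c_0\gamma^6nd$ vertices.
\end{corollary}

\subsection{The argument in one inequality}

Let $G\in D_m$ be close to $F_{n,d}$, and let $\eta$ be a small parameter. We
restrict $G$ to an affine subspace of dimension $j+1\approx(1-2\eta)n$. On its
zero set we define a map $\xi_T$ to $\CC^j$, whose coordinates are ratios of
partial derivatives. For a suitable piece $\mathcal W'$ of the zero set,
\begin{equation}\label{eq:line}
  (d-1)^{j+1}e^{-O(n\eta\log(1/\eta))}
  \ \le\
  \underbrace{\frac{\int_{\mathcal W'}|\det D\xi_T|^2}
  {\operatorname{vol}\xi_T(\mathcal W')}}_{\text{mean size of a fibre}}
  \ \le\ \Bigl(\frac{4em}{j+1}\Bigr)^{j+1}.
\end{equation}
The left inequality uses only that $G$ is close to $F_{n,d}$. The right
inequality uses only that $G$ is a determinant. Taking roots proves
Theorem~\ref{thm:main}.

\begin{guide}{Roadmap: four tasks}
\begin{enumerate}[leftmargin=1.6em,itemsep=1pt]
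\item Bound the fibres of $\xi_T$ for every determinant (Lemma~\ref{lem:bezout}).
\item Find many zeros at which the error and its first two derivatives are small
in Euclidean norm (Proposition~\ref{prop:zeros}).
\item At each such zero, find a large Jacobian minor whose rows correspond to
bounded coordinates of the Gauss map (Lemma~\ref{lem:minor}).
\item Select one minor that serves many zeros, and integrate it
(Section~\ref{sec:compare}).
\end{enumerate}
\end{guide}

\subsection{Why continuity is not enough}

A border argument follows the tangencies of $F_{n,d}$ into an arbitrarily small
perturbation. At constant relative error this fails for two reasons.

First, the error may cancel about $\eps^2n$ of the monomials $x_i^d$. The dual
variety then drops in dimension, and the polar degree used in \cite{She} becomes
zero. The surviving directions depend on $G$, so the proof has to find them.

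Second, a small error need not be small at a given point. The polynomial
$2^{-n/2}\prod_i(1+x_i)$ has norm one and takes the value $2^{n/2}$ at
$(1,\ldots,1)$. The norm controls averages, while the B\'ezout bound applies only
on the zero set of $G$, which has measure zero. Section~\ref{sec:zeros} transfers
the averages to that set.

\subsection{Relation to earlier work}

Mignon and Ressayre \cite{MR} bounded determinantal complexity by the rank of a
Hessian, and Landsberg, Manivel and Ressayre \cite{LMR} extended their bound to
limits. These bounds are linear in the number of variables. So are those of
Alper, Bogart and Velasco \cite{ABV} and of Kumar and Volk \cite{KV21}.

The closest work is \cite{She}, which proves \eqref{eq:old}; a shorter exposition
is \cite{SheShort}. Kumar and Volk \cite{KV26} give a short proof of the exact
quadratic bound and relate it to the degree method of Baur and Strassen
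\cite{BS}. The border bound $(n-1)(d-1)/(4e)$ holds for every smooth form of
degree $d$ in $n\ge3$ variables \cite{SheCeil,OAI}. It is used in \cite{OAI} to
obtain a cubic bound for the permanent. In \cite{SheCeil} it is shown that the
polar counts considered there cannot give a constant above $1/(4e)$ for $F_n$.
All these results concern exact representations or their limits. We know of no
earlier superlinear determinantal lower bound for $F_n$ at constant relative
error.

Our Lemma~\ref{lem:bezout} is the kernel count of \cite{She}, in an affine form
close to that of \cite{KV26}. We include its proof but claim no novelty for it.
Counting solutions by integrating a Jacobian is the classical principle behind
the Kac--Rice formula; see \cite{EK}. Damping monomials of large support by a
random restriction is standard in the analysis of Boolean functions \cite{OD}.
The new parts are the left inequality in \eqref{eq:line} and the two reductions
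in Section~\ref{sec:correlation}.

\section{Conventions and standard tools}\label{sec:tools}

To treat both models together, put $\kappa=4e$ in the ordinary model and
$\kappa=2e$ in the symmetric model. The sets $D_m$ and $D_m^{\mathrm{sym}}$
increase with $m$. They and their closures are stable under scalar multiplication
and affine substitution, and all their elements have degree at most $m$.

We write $\TT$ for the unit circle and $\|\cdot\|_{\mathrm F}$ for the Frobenius
norm. By Parseval's identity, $\|G\|^2$ is the mean of $|G|^2$ over $\TT^n$. The
letters $c$ and $C$ denote positive absolute constants that may change from line
to line. We use four standard results.

\begin{description}[leftmargin=1.5em,itemsep=3pt]
\item[Multihomogeneous B\'ezout \cite{MS}.] Consider $a_1+\cdots+a_r$ equations on
$\PP^{a_1}\times\cdots\times\PP^{a_r}$, the $i$th of multidegree
$(d_{i1},\ldots,d_{ir})$. The number of isolated solutions is at most the
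coefficient of $\prod_lH_l^{a_l}$ in $\prod_i\sum_ld_{il}H_l$. Components of
positive dimension are allowed.

\item[Rouch\'e's principle \cite{AY}.] Let $\Omega\subset\CC^k$ be bounded and
open. Let $f_t$, $0\le t\le1$, be a continuous family of holomorphic maps from a
neighbourhood of $\overline\Omega$ to $\CC^k$, with no zeros on $\partial\Omega$.
Then the number of zeros in $\Omega$, with multiplicity, is finite and independent
of $t$.

\item[Area formula \cite{Fed}.] If $f$ is a holomorphic map from an open subset of
$\CC^k$ to $\CC^k$ and $W$ is a Borel subset of its domain, then
\[
  \int_W|\det Df|^2\,dV=\int_{\CC^k}\#\bigl(W\cap f^{-1}(\xi)\bigr)\,dV(\xi).
\]

\item[Berry--Esseen in the plane \cite{Ben}.] Let $X_1,\ldots,X_N$ be independent
copies of a centred random vector $X\in\mathbb R^2$ with identity covariance. The
law of $N^{-1/2}\sum_iX_i$ and the standard Gaussian law differ by at most
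$C\,\EE|X|^3/\sqrt N$ on every convex set.
\end{description}

\section{Counting the tangencies of a determinant}\label{sec:bezout}

\begin{guide}{Purpose}
The lower bounds use the matrix only through this section. We keep the set $S$ of
free variables separate from the set $T$ of prescribed derivatives, because the
minor found later need not be principal.
\end{guide}

We use variables $s,z_1,\ldots,z_N$ and write $\partial_i=\partial/\partial z_i$.

\begin{lemma}\label{lem:bezout}
Let $P(s,z)$ be a determinant of size $m$ in either model. Let
$S,T\subseteq\{1,\ldots,N\}$ both have size $j$. Fix values of $z_i$ for
$i\notin S$, and fix $\xi\in\CC^T$. Then the system
\begin{equation}\label{eq:system}
  P=0,\qquad \partial_iP=\xi_i\,\partial_sP\quad(i\in T)
\end{equation}
in the unknowns $(s,z_S)$ has at most $\bigl(\kappa m/(j+1)\bigr)^{j+1}$ isolated
solutions with $\partial_sP\ne0$.
\end{lemma}

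\begin{proof}
Write $P=\det M$, and let $M_s$ and $M_i$ be the coefficient matrices of $s$ and
$z_i$. At a point with $P=0$ and $\partial_sP\ne0$, Jacobi's formula shows that
$\adj M\ne0$. Hence $M$ has corank one. If $u$ and $v$ span its left and right
kernels, then $\adj M=\alpha vu^\tp$ with $\alpha\ne0$, and
\begin{equation}\label{eq:jacobi}
  \partial_sP=\alpha\,u^\tp M_sv,\qquad \partial_iP=\alpha\,u^\tp M_iv .
\end{equation}

There are finitely many solutions to count. Choose $q\in\CC^m$ with $u^\tp q\ne0$
at all of them, and an $(m-1)\times m$ matrix $\Lambda$ with kernel $\CC q$.
After homogenizing in $(s,z_S)$, consider on
$\PP^{j+1}\times\PP^{m-1}\times\PP^{m-1}$ the $2m-1+j$ equations
\[
  u^\tp M=0,\qquad \Lambda Mv=0,\qquad u^\tp(M_i-\xi_iM_s)v=0\quad(i\in T).
\]
Each counted point lifts to a solution. We check that the lift is isolated. At
any nearby solution, $M$ has corank one and $u^\tp q\ne0$. Since $Mv\in\CC q$ and
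$u^\tp Mv=0$, we get $Mv=0$. Thus $(s,z_S)$ determines $[u]$ and $[v]$, and it
solves \eqref{eq:system} by \eqref{eq:jacobi}. So the nearby solution is the lift
itself.

The B\'ezout number is the coefficient of $H^{j+1}U^{m-1}V^{m-1}$ in
$(H+U)^m(H+V)^{m-1}(U+V)^j$. Setting $U=V=1$ bounds it by
\[
  2^j\binom{2m-1}{j+1}\le\Bigl(\frac{4em}{j+1}\Bigr)^{j+1}.
\]

If $M$ is symmetric, take $v=u$. On $\PP^{j+1}\times\PP^{m-1}$ use the $m+j$
equations $Mu=0$ and $u^\tp(M_i-\xi_iM_s)u=0$ for $i\in T$. Near a lift, $[u]$ is
again determined by $(s,z_S)$, which solves \eqref{eq:system}. So the lifts are
isolated. The coefficient of $H^{j+1}U^{m-1}$ in $(H+U)^m(2U)^j$ is
$2^j\binom m{j+1}\le\bigl(2em/(j+1)\bigr)^{j+1}$.
\end{proof}

\section{A first example: errors that are small everywhere}\label{sec:small}

If the absolute values of the coefficients of the error have a small sum, no
averaging is needed. This case already contains \eqref{eq:old}.

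\begin{proposition}\label{prop:small}
Let $n\ge3$ and $d\ge2$. Let $G$ be a determinant of size $m$ in either model, and
suppose that the absolute values of the coefficients of $G-F_{n,d}$ sum to at most
$1/20$. Then $m\ge(n-1)(d-1)/\kappa$.
\end{proposition}

\begin{proof}
Put $s=x_1$ and $z=(x_2,\ldots,x_{n-1})$, and set $x_n$ equal to a $d$th root of
$-1/4$. Then $G$ becomes the member $P_1$ of the family
\[
  P_t=s^d-\tfrac14+\sum_iz_i^d+tE(s,z),\qquad 0\le t\le1,
\]
where the absolute values of the coefficients of $E$ sum to at most $1/20$. Let
\[
  \Omega=\Bigl\{(s,z):\ |s^d-\tfrac14|<\tfrac18,\ \
  \sum_i|z_i|^{d-1}<\tfrac1{16}\Bigr\}.
\]
On $\overline\Omega$ every coordinate has modulus at most $r=(3/8)^{1/d}$. Since
$kr^{k-1}\le d$ for all $k\ge1$, we have there
\[
  |E|\le\tfrac1{20},\qquad |\partial_sE|+\sum_i|\partial_iE|\le\tfrac d{20},
  \qquad |\partial_sP_t|\ge\tfrac d8-\tfrac d{20}>0 .
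\]
A zero of $(P_t,\nabla_zP_t)$ in $\overline\Omega$ therefore satisfies
$\sum_i|z_i|^{d-1}\le1/20$ and $|s^d-1/4|\le1/10$. So it is not on the boundary.

For $t=0$ there are $d(d-1)^{n-2}$ zeros, counted with multiplicity. By
Rouch\'e's principle the same holds for $(P_1,\nabla_zP_1-\xi\,\partial_sP_1)$
when $\xi$ is small. By Sard's theorem we may take $\xi$ to be a regular value of
$\nabla_zP_1/\partial_sP_1$ on the manifold $\{P_1=0\}\cap\Omega$. All the zeros
are then simple. Lemma~\ref{lem:bezout} with $j=n-2$ gives
$(d-1)^{n-1}\le\bigl(\kappa m/(n-1)\bigr)^{n-1}$.
\end{proof}

\section{From a nearby polynomial to many controlled zeros}\label{sec:zeros}

\begin{guide}{Purpose}
At a typical point the error may be as large as $\eps\sqrt n$, which a single
term $x_i^d$ cannot balance. We merge about $\eta n$ variables into one variable
$s$, whose $d$th power has a coefficient of order $\sqrt{\eta n}$. We then choose
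the other variables at random and solve for $s$.
\end{guide}

Throughout Sections~\ref{sec:zeros}--\ref{sec:compare}, $G$ is a determinant of
size $m$, $d\ge2$, and
\begin{equation}\label{eq:standing}
  0<\eta\le\eta_0,\qquad n\ge\eta^{-3},\qquad \|G-F_{n,d}\|^2\le\eta^8n .
\end{equation}
Here $\eta_0\le1/10$ is a sufficiently small absolute constant, chosen after the
constants $c$ and $C$ below. Put $h=\lceil\eta n\rceil$ and $N=n-h$. Then
$\eta^{-2}\le h\le2\eta n$ and $N\ge n/2$.

\subsection{One heavy variable}

\begin{lemma}\label{lem:pivot}
A linear substitution turns $G$ into
\[
  P(s,z)=as^d+z_1^d+\cdots+z_N^d+E(s,z),\qquad
  \frac h2\le|a|^2\le32h,\qquad \|E\|^2\le32\eta^8n .
\]
\end{lemma}

\begin{proof}
Choose $\omega\in\TT^h$ uniformly and substitute $x=(s\omega,z)$. Let
$a=\sum_i\omega_i^d$, and let $E$ be the image of $G-F_{n,d}$. Distinct monomials
in $\omega$ are orthonormal. Hence $\EE\|E\|^2\le\eta^8n$, $\EE|a|^2=h$ and
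$\EE|a|^4\le2h^2$. By the Paley--Zygmund inequality, $|a|^2\ge h/2$ with
probability at least $1/8$. By Markov's inequality, each of the two upper bounds
fails with probability at most $1/32$.
\end{proof}

Fix such a $P$. It is a determinant of size $m$ in the same model as $G$.

\subsection{The sampling distribution}

Put
\[
  y_i=z_i^{d-1},\qquad y_i'=(d-1)z_i^{d-2},\qquad
  A_\eta=\pi\bigl(\tfrac14-\eta^2\bigr).
\]
Choose the $z_i$ independently on the annulus $\eta\le|y_i|\le1/2$, with density
\begin{equation}\label{eq:density}
  \frac{|y_i'|^2}{(d-1)A_\eta}
\end{equation}
with respect to area. The map $z_i\mapsto y_i$ has degree $d-1$, so this is a
probability density and $y_i$ is uniform on its annulus. The law of $z_i$ is
invariant under rotation, and on its support
\begin{equation}\label{eq:yprime}
  |y_i'|\ge(d-1)|y_i|\ge\eta d/2 .
\end{equation}
We measure the error by
\[
  \Phi(s,z)=|E|^2+d^{-2}\sum_i|\partial_iE|^2
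  +d^{-4}\sum_{i,l}|\partial_i\partial_lE|^2 .
\]

\begin{lemma}\label{lem:moment}
Let $0\le\rho\le1$, and let $s$ be uniform on the circle $|s|=\rho$, independently
of $z$. Then $\EE\,\Phi(s,z)\le C\eta^8n$.
\end{lemma}

\begin{proof}
By rotation invariance, distinct monomials in $(s,z)$ are orthogonal. Moreover
$|z_i|\le r:=2^{-1/(d-1)}$. Consider a monomial of $E$ whose $z$-exponent $\alpha$
has total degree $k$. Since $\sum_i\alpha_i^2\le k^2$, its contribution to
$\EE\,\Phi$ is at most the squared modulus of its coefficient times
\[
  1+(k/d)^2r^{2k-2}+(k/d)^4r^{2k-4}.
\]
This is bounded by an absolute constant, because $r\ge1/2$ and
$r^{2k}\le4^{-k/d}$.
\end{proof}

The factor $4^{-k/d}$ is the reason that no bound on $\deg G$ is required.

\subsection{Solving for the heavy variable}

Call $(s,z)$ a \emph{controlled zero} if $z$ lies in the support of the sampling
distribution and
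\begin{equation}\label{eq:controlled}
  P(s,z)=0,\qquad \frac{d|a|}{16}\le|\partial_sP(s,z)|\le2d|a|,\qquad
  \Phi(s,z)\le\eta^6n .
\end{equation}
Let $\mathcal Z$ be the set of controlled zeros. For a Borel set
$\mathcal W\subseteq\mathcal Z$ put
\[
  \mu(\mathcal W)=\EE_z\,\#\{s:(s,z)\in\mathcal W\}.
\]
This is a finite measure, since $P(\cdot,z)$ has at most $m$ simple zeros.

\begin{proposition}\label{prop:zeros}
We have $\mu(\mathcal Z)\ge c\eta d$.
\end{proposition}

\begin{proof}
\emph{Step 1: the unperturbed root.} Put $w_0(z)=-a^{-1}\sum_iz_i^d$. The variables
$z_i^d$ are rotation invariant, and $|y_i|^2\le|z_i^d|\le1/2$. So
$\sigma^2=\EE|z_i^d|^2$ lies between two positive absolute constants. Put
$R^2=|a|^2/N$, so that $\eta/2\le R^2\le128\eta$. The Berry--Esseen theorem,
applied to two discs, gives
\[
  \Pr\bigl[\tfrac14\le|w_0|\le\tfrac12\bigr]
  \ge e^{-R^2/(16\sigma^2)}-e^{-R^2/(4\sigma^2)}-\frac C{\sqrt N}\ge c\eta .
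\]
For the last inequality we used $N^{-1/2}\le2\eta^{3/2}$ and the smallness of
$\eta_0$.

\emph{Step 2: averaging over the $s$-disc.} Define
\[
  \Psi(z)=\frac1d\int_{|s|\le1}\Phi(s,z)\,d^2|s|^{2d-2}\,dV(s).
\]
The weight is radial and has total mass $\pi$. So Lemma~\ref{lem:moment} gives
$\EE\,\Psi\le C\eta^8n$. By Step~1 and Markov's inequality, with probability at
least $c\eta$ we have both
\begin{equation}\label{eq:goodz}
  \tfrac14\le|w_0(z)|\le\tfrac12
  \qquad\text{and}\qquad \Psi(z)\le C\eta^7n .
\end{equation}
It suffices to find $d/2$ controlled zeros above each such $z$.

\emph{Step 3: selecting branches.} Fix $z$ satisfying \eqref{eq:goodz}. The disc
$\Delta=\{|w-w_0|<1/4\}$ lies in $\{0<|w|<1\}$. On it, $w^{1/d}$ has $d$
holomorphic branches $s_1,\ldots,s_d$ with disjoint images. Changing variables
gives
\[
  \sum_{\nu=1}^d\int_\Delta\Phi(s_\nu(w),z)\,dV(w)\le d\,\Psi(z).
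\]
For at least $d/2$ indices $\nu$, the integral is at most $2\Psi(z)$. Fix one of
them. The function $w\mapsto\Phi(s_\nu(w),z)$ is a sum of squared moduli of
holomorphic functions, so it is subharmonic. The mean value inequality on discs of
radius $1/8$ yields
\begin{equation}\label{eq:sup}
  \Phi(s_\nu(w),z)\le\frac{128}\pi\,\Psi(z)\le\eta^6n
  \qquad\text{for }|w-w_0|\le\tfrac18 .
\end{equation}

\emph{Step 4: the perturbed root.} Put $g(w)=E(s_\nu(w),z)$, so that
\[
  P(s_\nu(w),z)=a(w-w_0)+g(w).
\]
Since $|a|^2\ge\eta n/2$, inequality \eqref{eq:sup} gives
$|g|\le\eta^3\sqrt n\le|a|/32$ for $|w-w_0|\le1/8$. By Rouch\'e's theorem there is
a zero $w$ with $|w-w_0|<1/16$. By Cauchy's estimate, $|g'(w)|\le|a|/2$. At
$s=s_\nu(w)$ we have
\[
  \partial_sP=ds^{d-1}\bigl(a+g'(w)\bigr),\qquad
  \tfrac18\le|w|\le|s|^{d-1}\le1 .
\]
Thus $(s,z)$ satisfies \eqref{eq:controlled}. Different branches give different
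values of $s$.
\end{proof}

\section{Why the Gauss map has a large minor}\label{sec:minor}

\begin{guide}{Purpose}
In the coordinates $y_i$, the Jacobian of the Gauss map is a scalar multiple of
the identity, apart from a matrix of small Frobenius norm and a matrix of rank at
most two. It may be singular, but it can collapse only a small fraction of the
directions.
\end{guide}

Near a controlled zero, the hypersurface $P=0$ is the graph of a holomorphic
function $s=s(z)$. On this graph define the Gauss map by
\[
  \xi_i(z)=\frac{\partial_iP}{\partial_sP}\bigl(s(z),z\bigr),\qquad 1\le i\le N,
\]
and define its normalized Jacobian by
\begin{equation}\label{eq:J}
  J=\frac{\partial_sP}{d}\,
  \Bigl(\frac{\partial\xi_i}{\partial z_l}\Bigr)_{i,l}\,
  \diag(y_1',\ldots,y_N')^{-1}.
\end{equation}
Put $j=N-h=n-2h$ and $b=\binom Nj=\binom Nh$. We write $J_{T,S}$ for the submatrix
with row set $T$ and column set $S$.

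\begin{lemma}\label{lem:minor}
At every controlled zero there are sets $S,T$ of size $j$ such that
\begin{equation}\label{eq:minor}
  |\det J_{T,S}|^2\ge b^{-2}(1-\eta)^{2j},\qquad
  |\partial_iP|\le d\bigl(\tfrac12+\eta\bigr)\quad(i\in T).
\end{equation}
\end{lemma}

\begin{proof}
Write $s_l=\partial s/\partial z_l$. Differentiating
$\xi_i\,\partial_sP=\partial_iP$ along the graph gives
\[
  \partial_sP\,\frac{\partial\xi_i}{\partial z_l}
  =\partial_i\partial_lP+(\partial_i\partial_sP)\,s_l
  -\xi_i\bigl(\partial_l\partial_sP+s_l\,\partial_s^2P\bigr).
\]
As matrices indexed by $(i,l)$, the last two terms each have rank at most one. The
first term is $d\,\diag(y')+(\partial_i\partial_lE)_{i,l}$. Therefore $J=I+K+L$
with $\rank L\le2$. By \eqref{eq:yprime} and \eqref{eq:controlled},
\[
  \|K\|_{\mathrm F}^2
  \le\frac4{\eta^2d^4}\sum_{i,l}|\partial_i\partial_lE|^2\le4\eta^4n .
\]
So at most $4\eta^2n$ singular values of $K$ exceed $\eta$.

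Call a row $i$ \emph{bad} if $|\partial_iE|>\eta d$. By \eqref{eq:controlled} there
are at most $\eta^4n$ bad rows. Since $\partial_iP=dy_i+\partial_iE$, every other
row satisfies the second inequality in \eqref{eq:minor}.

Let $J'$ be $J$ with its bad rows replaced by zero. Splitting off the large
singular values of $K$, we can write $J'=I+K'+L'$. Here $K'$ has operator norm at
most $\eta$, and
\[
  \rank L'\le2+4\eta^2n+\eta^4n\le h .
\]
On $\ker L'$, which has dimension at least $j$, we have $|J'v|\ge(1-\eta)|v|$. So
the $j$ largest singular values of $J'$ are at least $1-\eta$. By the
Cauchy--Binet formula, $\sum_{|S|=|T|=j}|\det J'_{T,S}|^2$ is the $j$th elementary
symmetric function of the squared singular values. It is therefore at least
$(1-\eta)^{2j}$, and one of its $b^2$ terms is at least $b^{-2}(1-\eta)^{2j}$. That
term is nonzero, so its row set $T$ contains no bad row, and $J'_{T,S}=J_{T,S}$.
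\end{proof}

\section{Comparing the two counts}\label{sec:compare}

\begin{proposition}\label{prop:eta}
Under \eqref{eq:standing},
\[
  m\ \ge\ \Bigl(1-C\eta\log\frac1\eta\Bigr)\frac{n(d-1)}\kappa .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one minor and one slice.} Cover $[\,d|a|/16,\,2d|a|\,]$ by at most
$C/\eta$ intervals $[\lambda,(1+\eta)\lambda]$. For a triple $(S,T,\lambda)$, let
$\mathcal W$ be the set of controlled zeros at which \eqref{eq:minor} holds and
$\lambda\le|\partial_sP|\le(1+\eta)\lambda$. These Borel sets cover $\mathcal Z$ by
Lemma~\ref{lem:minor}. By Proposition~\ref{prop:zeros}, one of them satisfies
$\mu(\mathcal W)\ge c\eta^2d\,b^{-2}$. By Fubini's theorem we can fix the
coordinates $z_i$ with $i\notin S$ so that the resulting slice $\mathcal W'$ of
$\mathcal W$ satisfies
\begin{equation}\label{eq:slice}
  \EE_{z_S}\,\#\{s:(s,z_S)\in\mathcal W'\}\ \ge\ c\eta^2d\,b^{-2}.
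\end{equation}
The slice lies in the complex manifold $\{P=0,\ \partial_sP\ne0\}\subset\CC^{j+1}$,
on which $z_S$ is a system of local coordinates. Summing over its sheets, put
\[
  \mathcal I=\int_{\mathcal W'}
  \Bigl|\det\frac{\partial\xi_T}{\partial z_S}\Bigr|^2\,dV(z_S).
\]

\emph{Step 2: the lower estimate.} By \eqref{eq:J} and \eqref{eq:minor}, the
integrand is
\[
  |\det J_{T,S}|^2\,\Bigl|\frac d{\partial_sP}\Bigr|^{2j}\prod_{l\in S}|y_l'|^2
  \ \ge\ b^{-2}\Bigl(\frac{1-\eta}{1+\eta}\cdot\frac d\lambda\Bigr)^{2j}
  \prod_{l\in S}|y_l'|^2 .
\]
By \eqref{eq:density}, the last product is $\bigl((d-1)A_\eta\bigr)^j$ times the
density of $z_S$. So \eqref{eq:slice} gives
\begin{equation}\label{eq:lower}
  \mathcal I\ \ge\ c\eta^2d\,b^{-4}
  \Bigl(\frac{1-\eta}{1+\eta}\cdot\frac d\lambda\Bigr)^{2j}
  \bigl((d-1)A_\eta\bigr)^j .
\end{equation}

\emph{Step 3: the upper estimate.} The Jacobian does not vanish on $\mathcal W'$.
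So each point of $\mathcal W'$ is an isolated solution of \eqref{eq:system} for its
own value of $\xi_T$. By \eqref{eq:minor}, that value lies in the polydisc of
radius $d(\frac12+\eta)/\lambda$. Partition $\mathcal W'$ into countably many Borel
pieces, each inside one chart, and apply the area formula to each piece. With
Lemma~\ref{lem:bezout} this gives
\begin{equation}\label{eq:upper}
  \mathcal I\ \le\ \Bigl(\frac{\kappa m}{j+1}\Bigr)^{j+1}
  \Bigl(\pi\bigl(\tfrac12+\eta\bigr)^2\Bigr)^j\Bigl(\frac d\lambda\Bigr)^{2j}.
\end{equation}

\emph{Step 4: taking roots.} The powers of $d/\lambda$ in \eqref{eq:lower} and
\eqref{eq:upper} cancel, leaving
\[
  \Bigl(\frac{\kappa m}{j+1}\Bigr)^{j+1}\ \ge\
  c\eta^2b^{-4}\,d(d-1)^j
  \Bigl(\frac{1-2\eta}{1+2\eta}\Bigr)^j\Bigl(\frac{1-\eta}{1+\eta}\Bigr)^{2j}.
\]
We have $b\le(eN/h)^h\le(e/\eta)^{2\eta n}$. Also $c\eta^2\ge e^{-\eta n}$, because
$\eta n\ge\eta^{-2}$. So the right side is at least
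$(d-1)^{j+1}\exp\bigl(-Cn\eta\log(1/\eta)\bigr)$. Now take roots of order $j+1$ and
use $j+1\ge(1-4\eta)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\max(\eps^{1/4},n^{-1/3})$. If $\eta>\eta_0$, then
$\eps^{1/5}+n^{-1/4}>\eta_0$, and the claimed bounds are negative once
$C_0\ge1/\eta_0$. Otherwise, every determinant $G$ with
$\|G-F_{n,d}\|<\eps\sqrt n$ satisfies \eqref{eq:standing}. Apply
Proposition~\ref{prop:eta} and the inequality
$\eta\log(1/\eta)\le C(\eps^{1/5}+n^{-1/4})$.
\end{proof}

\section{From correlation to small error}\label{sec:correlation}

\begin{guide}{Purpose}
We identify the variables in groups, using random phases. The coefficients of the
pure $d$th powers add up, while the other coefficients largely cancel. A weak
correlation in $n$ variables thus becomes a good approximation in fewer variables.
The degree stays fixed, which is why Theorem~\ref{thm:main} was proved uniformly in
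$d$.
\end{guide}

Fix $\eps_0\in(0,1]$ and an integer $n_0\ge1$ with
$C_0\eps_0^{1/5}+C_0n_0^{-1/4}\le1/2$. For $G'\in\overline{D_m}$, $\tau\ne0$ and
$q\ge n_0$, Theorem~\ref{thm:main} gives the implication
\begin{equation}\label{eq:use}
  \|G'-\tau F_{q,d}\|^2<\eps_0^2|\tau|^2q
  \quad\Longrightarrow\quad m\ge\frac{qd}{16e}.
\end{equation}
In both parts of Theorem~\ref{thm:corr} we may assume that $\|G\|=1$ and that some
$p_i$ is nonzero. In particular $m\ge\deg G\ge d$.

\subsection{Proof of Theorem~\ref{thm:corr}(i)}

Multiply the variables by complex numbers of modulus one so that every $p_i\ge0$.
Put $\Sigma=\sum_ip_i$ and $q=\lfloor\eps_0^2\Sigma^2/4\rfloor$. If $q<n_0$, then
$\Sigma^2\le C$, and the bound follows from $m\ge d$. Assume that $q\ge n_0$.

Substitute $x_i=\omega_iz_{\pi(i)}$, where $\omega_i$ is a uniform $d$th root of
unity and $\pi(i)$ is uniform in $\{1,\ldots,q\}$, all independently. A prime will
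denote the result of this substitution.

Write $G=\sum_ip_ix_i^d+R$. Since $\deg G\le d$, every exponent occurring in $R$ is
less than $d$. For fixed $\pi$ and $z\in\TT^q$, the monomials of $R$ are therefore
orthonormal as functions of $\omega$. Parseval's identity gives
$\EE\|R'\|^2=\|R\|^2$.

The pure powers become $\sum_l\Sigma_lz_l^d$, where $\Sigma_l=\sum_{\pi(i)=l}p_i$.
Each $\Sigma_l$ has mean $\tau=\Sigma/q$ and variance at most $q^{-1}\sum_ip_i^2$.
Hence
\[
  \EE\|G'-\tau F_{q,d}\|^2\le2\sum_ip_i^2+2\|R\|^2=2 .
\]
On the other hand, $\eps_0^2\tau^2q=\eps_0^2\Sigma^2/q\ge4$. So some outcome
satisfies the hypothesis of \eqref{eq:use}, and $m\ge cqd\ge cd\,\Sigma^2$. The
second inequality in (i) is the triangle inequality. \qed

\subsection{Proof of Theorem~\ref{thm:corr}(ii)}

In higher degree, monomials such as $x_i^{2d}$ and $x_i^dx_l^d$ would also add up
under the preceding substitution. We remove the first kind by changing the law of
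the phases, and the second by setting most variables to zero.

\paragraph{Step 1: the substitution.} Put
\[
  \theta=\frac{\eps_0^2\gamma^2}{200},\qquad \delta=\theta^2,\qquad
  q=\lfloor\theta^3n\rfloor .
\]
We take $c_0\le\eps_0^2/200$, so that $|G(0)|\le\theta$. If $q<n_0$, then
$\gamma^6n\le C$, and the bound follows from $m\ge d$. Assume that $q\ge n_0$. Then
\begin{equation}\label{eq:t}
  \theta\le\delta^2n/q\le2\theta .
\end{equation}
Independently for each $i$, set $x_i=0$ with probability $1-\delta$. Otherwise set
$x_i=\omega_iz_{\pi(i)}$. Here $\pi(i)$ is uniform in $\{1,\ldots,q\}$, and
$\omega_i\in\TT$ is independent of it, with density $1+\operatorname{Re}\omega^d$
relative to the uniform law. Call the resulting polynomial $G'$.

Fix $z\in\TT^q$ and put $\zeta=F_{q,d}(z)/q$. The $x_i$ are then independent and
identically distributed. For $k\ge1$, the mean of $x_i^k$ is $\delta\zeta/2$ if
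$k=d$, and is zero otherwise. The density of $\omega_i$ is at most $2$, so
\begin{equation}\label{eq:uni}
  \EE|g(x_i)|^2\le2\delta\|g\|^2
  \qquad\text{for every univariate $g$ with }g(0)=0 .
\end{equation}
Decompose
\[
  G=G(0)+\sum_ig_i(x_i)+R,
\]
where $g_i(0)=0$ and every monomial of $R$ involves at least two variables.

\paragraph{Step 2: terms in one variable.} The sum $\sum_ig_i(x_i)$ has mean
$\tau F_{q,d}(z)$, where $\tau=\delta\sum_ip_i/(2q)$. By independence and
\eqref{eq:uni}, its variance is at most $2\delta=2\theta^2$. By \eqref{eq:t},
\begin{equation}\label{eq:signal}
  \eps_0^2|\tau|^2q=\frac{\eps_0^2\gamma^2}{4}\cdot\frac{\delta^2n}{q}
  \ge50\theta^2 .
\end{equation}

\paragraph{Step 3: terms in several variables.} Let $t\in\CC$, and let $g$ be
univariate with $g(0)=0$. By Step~1 and the inequality of arithmetic and geometric
means,
\begin{align*}
  \EE|t+g(x_i)|^2&\le|t|^2+\delta|\zeta|\,|t|\,\|g\|+2\delta\|g\|^2\\
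  &\le\Bigl(1+\frac{q|\zeta|^2}{2n}\Bigr)|t|^2+\beta\|g\|^2,
  \qquad \beta=2\delta+\frac{\delta^2n}{2q}\le2\theta<1 .
\end{align*}
This is an inequality between positive semidefinite Hermitian forms on the
univariate polynomials of degree at most $m$. Such an inequality is preserved by
taking $n$th tensor powers. The larger form is diagonal in the monomial basis, so
\[
  \EE|R(x)|^2\le\Bigl(1+\frac{q|\zeta|^2}{2n}\Bigr)^n
  \sum_\alpha|R_\alpha|^2\beta^{\#\{i:\,\alpha_i>0\}}
  \le4\theta^2e^{q|\zeta|^2/2}.
\]
Now average over $z\in\TT^q$. The coefficients of $F_{q,d}^k$ are nonnegative, are
at most $k!$, and sum to $q^k$. Hence $\|F_{q,d}^k\|^2\le k!\,q^k$, and
\[
  \EE_z\,e^{q|\zeta|^2/2}=\sum_{k\ge0}\frac{\|F_{q,d}^k\|^2}{(2q)^kk!}\le2 .
\]

\paragraph{Step 4: conclusion.} Combine the three parts of $G$ and use Parseval's
identity:
\[
  \EE\|G'-\tau F_{q,d}\|^2\le3\bigl(\theta^2+2\theta^2+8\theta^2\bigr)=33\theta^2 .
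\]
By \eqref{eq:signal}, some outcome satisfies the hypothesis of \eqref{eq:use}.
Therefore $m\ge cqd\ge c\gamma^6nd$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound is Theorem~\ref{thm:corr}(i). For the lower bound it suffices to
give symmetric examples. If $m<2d$, take $G=x_1^d=\det(x_1I_d)$, which has
$\gamma^2=1/n$.

Otherwise put $k=\lfloor m/(2d)\rfloor$ and use the standard path construction for
$F_{k,d}$. Let $Q$ be the nilpotent matrix of size $d-1$ with ones just below the
diagonal. Put
\[
  H=\bigoplus_{i=1}^k(I-x_iQ),\qquad u=\bigoplus_{i=1}^kx_ie_{d-1},\qquad
  v=\bigoplus_{i=1}^kx_ie_1 .
\]
Then $\det H=1$ and $u^\tp H^{-1}v=F_{k,d}$. Taking a Schur complement gives
\[
  \det\begin{pmatrix}0&v^\tp&u^\tp\\ v&0&H\\ u&H^\tp&0\end{pmatrix}=\pm2F_{k,d}.
\]
The matrix is symmetric, of size $2k(d-1)+1\le m$. Its determinant has
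$\gamma^2=k/n\ge m/(4nd)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abp}]
Assume $\gamma>0$, and let the program compute $G$ with $m$ vertices. Add the
constant $-G(0)$ to the label of the edge from source to sink, creating this edge
if necessary. The new program computes $G-G(0)$, whose correlation is at least
$\gamma$. By Valiant's construction \cite{Val}, a polynomial computed by a program
with $m$ vertices lies in $D_m$. Apply Theorem~\ref{thm:corr}(ii).
\end{proof}

\section{What is proved, and what is not}

\begin{enumerate}[leftmargin=2em,itemsep=3pt]
\item \emph{Small constant error.} Theorem~\ref{thm:main} assumes nothing about the
approximant beyond its distance from $F_{n,d}$. In particular, its hypersurface may
be singular, reducible or nonreduced.

\item \emph{The leading constants.} We strengthen \eqref{eq:old} by enlarging the
permitted error. We do not raise $1/(4e)$ or $1/(2e)$, and we do not determine the
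asymptotic values of $\dcb(F_n)/n^2$ and $\sdcb(F_n)/n^2$.

\item \emph{Large error.} We do not prove that $\dc_\eps(F_n)=\Omega(n^2)$ for
every fixed $\eps<1$. Theorem~\ref{thm:corr} leaves one case open: approximants
that have both degree above $n$ and a substantial constant term. The polynomial
\[
  \prod_{i=1}^n\bigl(1+n^{-1/2}x_i^d\bigr)
\]
shows the difficulty. Its correlation with $F_{n,d}$ is at least $e^{-1/2}$. Yet its
zero set is a union of hyperplanes, so its Gauss map is locally constant. It is not
a counterexample, since its degree is $nd$.

\item \emph{The norm.} All statements refer to coefficients in the monomial basis.
We make no claim for unitarily invariant norms.
\end{enumerate}

\paragraph{Open questions.} (1)~Does $\gamma(G)^2=O\bigl(m/(nd)\bigr)$ hold for
every nonzero $G\in D_m$? (2)~Does it hold at least when $G(0)=0$? This would
replace the exponent $6$ in Theorem~\ref{thm:corr}(ii) by the optimal exponent
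$2$. (3)~Does $\dc_\eps(F_n)/\dcb(F_n)$ approach $1$ as $\eps\to0$, uniformly in
$n$?

\end{document}
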